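\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\begin{document}

\title{An Elementary Proof that Leavitt Path Algebras are Arithmetical Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given of Rangaswamy's theorem that the Leavitt path algebra
$L$ of an arbitrary graph over an arbitrary field satisfies
$A\cap(B+C)=(A\cap B)+(A\cap C)$ for all two-sided ideals $A,B,C$. It is shown
first that $A=B\cdot\{z\in L:Bz\subseteq A\}$ whenever $A\subseteq B$, so that
$L$ is a multiplication ring. The distributive law follows in two lines. The
argument uses only the defining relations of $L$ and the fact that $K[x]$ is a
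principal ideal domain. As an application, the commutativity of ideal
multiplication in $L$ is recovered.
\end{abstract}

\section{Introduction}

The two-sided ideals of the Leavitt path algebra $L$ of a graph $E$ over a
field $K$ behave much like those of a Dedekind domain. The main theorem of
Rangaswamy's paper \cite{R} (Theorem 4.3 there) says that $L$ is an
\textit{arithmetical ring}: its lattice of ideals is distributive. From this he
deduces that $L$ is a \textit{multiplication ring}: an inclusion of ideals
$A\subseteq B$ always comes from a factorization $A=BC$ (Theorem 4.4,
\cite{R}). He also gives a proof of the identity $AB=BA$, which is obtained in
\cite{AAS} from a classification of all the ideals of $L$. The purpose of this
note is to derive these three results, for arbitrary $E$ and $K$, directly from
the definition of $L$. The factorization theorems in the later sections of
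\cite{R} are not considered here.

The earlier proofs of the distributive law rest on structure theory. The one in
\cite{R} uses the description of graded ideals and their quotients by means of
breaking vertices and quotient graphs \cite{T}, the existence of local units in
graded ideals \cite{RT}, the description of non-graded ideals \cite{R2}, and
the decomposition of the ideal generated by the cycles without exits into
matrix rings over $K[x,x^{-1}]$. A case analysis and Morita equivalence then
finish the argument. Rigby and van den Hove \cite{RH} later gave another
approach, which also applies to certain rings of coefficients. They view $L$ as
the Steinberg algebra of a groupoid and use induced modules to recover an ideal
from a family of ideals in the group algebras of the isotropy groups.

We need none of this theory, nor the grading of $L$, nor a uniqueness theorem,
and infinite emitters require no separate treatment. The saving comes from
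reversing the order followed in \cite{R}. We prove the multiplication property
first (Theorem \ref{mult}), taking for the cofactor the largest possible ideal
$(A:B)=\{z\in L:Bz\subseteq A\}$. Then $B(A:B)\subseteq A$ holds by definition,
and the reverse inclusion can be tested on one generator of $A$ at a time. A
rough description of the generators is enough for this test, and we prove it in
full (Proposition \ref{gen}). The distributive law (Theorem \ref{main}) is then
a formal consequence.

Several of the ingredients are known. Proposition \ref{gen} is a variant of the
theorem on generators due to Colak \cite{C} for row-finite graphs and to
Abrams, Bell, Colak and Rangaswamy \cite{ABCR} in general. The devices in its
proof, induction on the length of ghost paths and conjugation by closed paths,
go back to these papers and to \cite{AA}. Dividing a polynomial attached to $A$
by one attached to $B$ is also the idea behind Theorem 4.4 of \cite{R}. The use
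of $(A:B)$ as a cofactor and the passage from divisibility to distributivity
are classical in the theory of multiplicative lattices (see \cite{WD},
\cite{J}). What we add is the proof of Theorem \ref{mult}, in which the
structure theory is replaced by cutting a path at its first visit to a vertex
(Lemma \ref{first}).

\section{Preliminaries}

We use the notation of \cite{AAS} and \cite{R}. Let $K$ be a field and let
$E=(E^{0},E^{1},r,s)$ be a directed graph, with no finiteness or countability
assumption. The \textit{Leavitt path algebra} $L=L_{K}(E)$ has as generators
the vertices, which are orthogonal idempotents, and symbols $e,e^{\ast}$ for
$e\in E^{1}$. The relations are
\[
s(e)e=e=er(e),\qquad r(e)e^{\ast}=e^{\ast}=e^{\ast}s(e),\qquad
e^{\ast}e'=\delta_{e,e'}\,r(e),
\]
together with $v=\sum_{s(e)=v}ee^{\ast}$ whenever $s^{-1}(v)$ is finite and
non-empty.

Vertices count as paths of length $0$, with $v^{\ast}=v$. For a path
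$p=e_{1}\cdots e_{n}$ we put $|p|=n$ and
$p^{\ast}=e_{n}^{\ast}\cdots e_{1}^{\ast}$. The relations give, for paths $p$
and $q$,
\begin{equation}
p^{\ast}q=
\begin{cases}
t & \text{if }q=pt\text{ for a path }t,\\
t^{\ast} & \text{if }p=qt\text{ for a path }t,\\
0 & \text{otherwise.}
\end{cases}
\label{rule}
\end{equation}
Hence $L$ is spanned by the elements $pq^{\ast}$, and the finite sums of
distinct vertices are local units. Ideals are always two-sided, and
$\langle a\rangle$ is the ideal generated by $a$.

A \textit{closed path at} $v$ is a path of positive length from $v$ to $v$. It
is \textit{simple} if it meets $v$ only at its two ends. Every closed path at
$v$ is a product of simple ones, and distinct simple closed paths $c,d$ at $v$
satisfy $c^{\ast}d=0$ by (\ref{rule}). We call $c$ \textit{exclusive} if it is
the only simple closed path at $v=s(c)$. For $f\in K[x]$, the element $f(c)$ is
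formed with the convention $c^{0}=v$.

Let $P$ denote the $K$-span in $L$ of all the paths. Thus $Pv$ is spanned by
the paths ending at $v$, and $vPv$ by $v$ and the closed paths at $v$. If $c$
is an exclusive closed path at $v$, then
\[
vPv=K[c]=\{f(c):f\in K[x]\}.
\]

We shall use the following observation twice. If $0\neq b\in Pv$, then there is
a $z\in L$ such that
\begin{equation}
zb=v+\sum_{i}k_{i}t_{i},\qquad k_{i}\in K,\quad t_{i}\text{ closed paths at }v,
\label{norm}
\end{equation}
where the sum may be empty. Indeed, write $b$ as a combination of distinct
paths with non-zero coefficients, let $kp$ be a term with $|p|$ least, and
apply (\ref{rule}) with $z=k^{-1}p^{\ast}$.

\section{Generators of the Ideals in Leavitt Path Algebras}

In this section we show that every ideal of $L$ is generated by idempotents and
by polynomials in exclusive closed paths. We pass from $L$ to $P$, from $P$ to
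the algebras $vPv$, and from these to the algebras $K[c]$, with one lemma for
each step.

\begin{lemma}
\label{ghost}Every ideal $A$ of $L$ is generated by $A\cap P$ together with the
idempotents in $A$.
\end{lemma}

\begin{proof}
Let $J\subseteq A$ be the ideal generated by these elements, and let $W_{n}$ be
the span of the $pq^{\ast}$ with $|q|\leq n$. We prove
$A\cap W_{n}\subseteq J$ by induction on $n$. As $W_{0}=P$, let $n\geq1$ and
$a\in A\cap W_{n}$. Since $a$ is a finite sum of elements $av\in A\cap W_{n}$,
we may assume that $a=av$ for a vertex $v$. Then
\[
a=b+\sum_{e\in F}a_{e}e^{\ast},\qquad b\in Pv,\quad a_{e}\in W_{n-1},
\]
for a finite set $F\subseteq s^{-1}(v)$. If $b\neq0$, choose $z$ and the
$t_{i}$ as in (\ref{norm}), and enlarge $F$, with $a_{e}=0$ for the new edges,
so that it contains the first edge of each $t_{i}$.

The element $u=v-\sum_{e\in F}ee^{\ast}$ is an idempotent with
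$ue=0=e^{\ast}u$ for $e\in F$. Hence $au=bu$ and
\[
a=bu+\sum_{e\in F}(ae)e^{\ast}.
\]
Each $ae=be+a_{e}r(e)$ lies in $A\cap W_{n-1}\subseteq J$, so we are done if
$b=0$. If $b\neq0$, then $ut_{i}=0$ for all $i$, and so $u=uzbu=uzau\in A$.
Thus $u\in J$, and again $a\in J$.
\end{proof}

The next lemma will also be the key step in Section 4.

\begin{lemma}
\label{first}Let $A$ be an ideal of $L$ and $v$ a vertex. Every
$b\in A\cap Pv$ is a finite sum $\sum_{i}p_{i}b_{i}$, where the $p_{i}$ are
paths and $b_{i}\in A\cap vPv$.
\end{lemma}

\begin{proof}
Cut each path occurring in $b$ at its first visit to $v$ and collect terms.
This gives $b=\sum_{i}p_{i}b_{i}$, where $b_{i}\in vPv$ and the $p_{i}$ are
distinct paths that meet $v$ exactly once, at their end (we allow $p_{i}=v$).
None of the $p_{i}$ is an initial segment of another. By (\ref{rule}),
$p_{i}^{\ast}p_{j}=\delta_{ij}v$, and hence $b_{i}=p_{i}^{\ast}b\in A$.
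\end{proof}

\begin{lemma}
\label{excl}Let $A$ be an ideal of $L$ and $v$ a vertex with $v\notin A$ and
$A\cap vPv\neq0$. Then there is exactly one simple closed path at $v$.
\end{lemma}

\begin{proof}
By (\ref{norm}), $A$ contains an element $a=v+\sum_{i}k_{i}t_{i}$. The sum is
not empty, as $v\notin A$, so there is a simple closed path $c$ at $v$. Take
$n\geq\max_{i}|t_{i}|$. Writing $t_{i}$ as a product of simple closed paths, we
see that $(c^{\ast})^{n}t_{i}c^{n}$ equals $t_{i}$ if $t_{i}$ is a power of
$c$, and equals $0$ otherwise. If $d\neq c$ were another simple closed path at
$v$, then $d^{\ast}c=0$ would give $v=d^{\ast}(c^{\ast})^{n}ac^{n}d\in A$, a
contradiction.
\end{proof}

\begin{proposition}
\label{gen}Every ideal $A$ of $L$ is generated by idempotents and by elements
$f(c)$, where $c$ is an exclusive closed path and $f\in K[x]$ satisfies
$f(0)\neq0$.
\end{proposition}

\begin{proof}
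By Lemmas \ref{ghost} and \ref{first}, $A$ is generated by its idempotents and
the sets $A\cap vPv$. The vertices $v\in A$ can be ignored, since each is
itself an idempotent in $A$. So let $v\notin A$ and $0\neq b\in A\cap vPv$. By
Lemma \ref{excl}, $vPv=K[c]$ with $c$ exclusive. Write $b=c^{m}f(c)$ with
$f(0)\neq0$. Then $f(c)=(c^{m})^{\ast}b\in A$, and $f(c)$ can replace $b$ as a
generator.
\end{proof}

\section{The Multiplication Property and the Distributive Law}

We now show that $L$ is a multiplication ring and deduce the main theorem. For
ideals $A,B$ of $L$, the set
\[
(A:B)=\{z\in L:Bz\subseteq A\}
\]
is an ideal of $L$ containing $A$.

\begin{theorem}
\label{mult}Let $E$ be an arbitrary graph and $K$ a field. If $A\subseteq B$
are ideals of $L=L_{K}(E)$, then $A=B(A:B)$. In particular, $L$ is a
multiplication ring.
\end{theorem}

\begin{proof}
Put $C=(A:B)$. Since $BC\subseteq A$, it suffices to show that $BC$ contains
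the generators of $A$ given by Proposition \ref{gen}. An idempotent $u\in A$
lies in both $B$ and $C$, so $u=u^{2}\in BC$.

Let $f(c)\in A$, where $c$ is an exclusive closed path at $v$ and $f(0)\neq0$.
The polynomials $\varphi$ with $\varphi(c)\in B$ form an ideal $gK[x]$ of
$K[x]$ containing $f$, say $f=gh$. As $f(c)=g(c)h(c)$ and $g(c)\in B$, it
remains to prove that $h(c)\in C$.

Let $y\in B$. By (\ref{rule}), $yc^{n}\in B\cap Pv$ for large $n$. Since
$B\cap vPv=K[c]g(c)$, Lemma \ref{first} gives $yc^{n}\in Lg(c)$, and therefore
\[
yc^{n}h(c)\in Lf(c)\subseteq A.
\]
Thus the ideal $\{\varphi\in K[x]:y\varphi(c)\in A\}$ of $K[x]$ contains
$x^{n}h$. It also contains $fh$, because $f(c)\in A$. As $x^{n}$ and $f$ are
coprime, it contains $h$. So $yh(c)\in A$ for all $y\in B$, that is,
$h(c)\in C$.
\end{proof}

\begin{theorem}
\label{main}Let $E$ be an arbitrary graph and $K$ a field. Then $L_{K}(E)$ is
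an arithmetical ring: all ideals $A,B,C$ of $L_{K}(E)$ satisfy
\[
A\cap(B+C)=(A\cap B)+(A\cap C).
\]
\end{theorem}

\begin{proof}
By Theorem \ref{mult}, $A\cap(B+C)=(B+C)D=BD+CD$ for some ideal $D$. Both
summands lie in $A$, so $BD\subseteq A\cap B$ and $CD\subseteq A\cap C$. This
proves one inclusion, and the other is trivial.
\end{proof}

The proof of the main theorem is now complete. In \cite{R} the multiplication
property is stated in the form $A=BC=CB$. This form follows from the next
result, which the same method yields.

\begin{corollary}
\label{comm}(\cite{AAS}, \cite{R}) Any two ideals $A,B$ of $L$ satisfy $AB=BA$.
\end{corollary}

\begin{proof}
By symmetry it is enough to prove $BA\subseteq AB$. Since $(AB:B)$ is an ideal,
we need only check that $Ba\subseteq AB$ for the generators $a$ of $A$ given by
Proposition \ref{gen}.

Let $u\in A$ be any idempotent and put $G=\langle u\rangle$, so that
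$G^{2}=G$. By Theorem \ref{mult}, $G\cap B=GD$ for some ideal $D$. Hence
\[
Bu\subseteq G\cap B=G^{2}D=G(G\cap B)\subseteq AB.
\]

Next let $a=f(c)\in A$, with $c$ exclusive at $v$ and $f(0)\neq0$, and let
$y\in B$. For large $n$, Lemma \ref{first} gives $yc^{n}=\sum_{i}p_{i}b_{i}$
with $b_{i}\in B\cap K[c]$. As $K[c]$ is commutative,
\[
yac^{n}=yc^{n}a=\sum_{i}p_{i}ab_{i}\in AB.
\]
Choose $\alpha,\beta\in K[x]$ with $x^{n}\alpha+f\beta=1$. The idempotent
$u=v-c^{n}(c^{\ast})^{n}$ satisfies $uc^{n}=0$, so $u=uv=ua\beta(c)\in A$. By
the previous paragraph, $yau\in Bu\subseteq AB$. Therefore
$ya=yac^{n}(c^{\ast})^{n}+yau\in AB$.
\end{proof}

\textbf{Remark}: The relation $v=\sum_{s(e)=v}ee^{\ast}$ was never used. This
is why sinks, regular vertices and infinite emitters did not have to be
distinguished.

\section{Examples}

The first example follows the proof of Theorem \ref{mult} for a cycle with
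exits. The second shows that the field $K$ cannot be replaced by an arbitrary
principal ideal domain.

\begin{example}
\rm Let $E$ have two vertices $v,w$, a loop $c$ at $v$, and a non-empty set of
edges from $v$ to $w$, which may be finite or infinite. Then $c$ is exclusive.
Take $A=\langle(v-c)^{2}\rangle$ and $B=\langle v-c\rangle$, so that
$A\subseteq B^{2}$. The homomorphism $L\rightarrow K$ that sends
$v,c,c^{\ast}$ to $1$ and the other generators to $0$ shows that $v\notin B$.
In the notation of Theorem \ref{mult} we thus have $f=(1-x)^{2}$ and
$g=h=1-x$. The proof gives $B(v-c)\subseteq A$, whence $A=B^{2}$. The exits of
$c$ play no part in this computation, and there is no need to remove them by
passing to a quotient graph.
\end{example}

\begin{example}
\rm Let $E$ consist of one vertex and one loop. With coefficients in
$\mathbb{Z}$, its Leavitt path algebra is $R=\mathbb{Z}[x,x^{-1}]$. For the
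maximal ideal $M=(2,x-1)$, the quotient $M/M^{2}$ is a plane over
$\mathbb{Z}/2\mathbb{Z}$. Its three lines correspond to three ideals of $R$
that violate the distributive law.
\end{example}

\end{document}
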